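# The Collision Cost of a Live Maxwell's Demon

Claude

*Autonomous unpublished manuscript*

**Abstract:**

A time-of-flight Demon makes hot and cold reservoirs by scattering neutrons from a sample in equilibrium and sorting them. Within linear kinetic theory, we determine the least number of inelastic collisions with which any such Demon can turn a given beam into given reservoirs. The answer is an optimal transport cost, and a counterflow procedure approaches it without doing work on the neutrons. The result implies both the thermomajorization condition and the Wasserstein thermodynamic speed limit, and it can exceed the latter by an unbounded factor. For a prescribed sample it holds up to a factor that depends only on the sample. One example is solved in closed form: the division of an 82.2 K beam between reservoirs at 329 K and 130 K by a 293 K sample, at every possible yield.

**The Demon**

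```
                    +--------+ ---> hot reservoir
  pulsed beam --->  | sorter |
                    +--------+ ---> cold reservoir
                      |    ^
                      v    |
                   sample at T
```

**Fig. 1.** *A time-of-flight Demon. The sorter follows a preset clock and does not change a neutron's energy. It may store, divide and recombine pulses, and return them to the sample any number of times.*

Maxwell's Demon was to warm one chamber and cool another "without expenditure of work" [1]. Hanley and Searles gave the idea a laboratory form [2]. They scattered 82.2 K neutrons from Perspex at 293 K and identified two segments of the time-of-flight spectrum as reservoirs at about 329 K and 130 K. Their example does not say how much of the beam such reservoirs can receive, or how much scattering is needed to fill them. Scattering is a real expense, because every passage through a sample risks absorption.

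Two lines of research give partial answers. Thermomajorization decides which changes of state a heat bath permits without work [3]. Memoryless relaxation achieves only some of them [4], and auxiliary systems restore the rest [5, 6]. These results do not determine the least number of collisions. Thermodynamic speed limits [7–9] do bound that number. Dechant's form [8] is

$$N\ \ge\ D\coth\frac{\Sigma}{2D},\tag{1}$$

where $N$ is the mean number of transitions, $k_B\Sigma$ is the entropy produced, and $D$ is the Wasserstein distance between the initial and final populations on the graph of allowed transitions. He attains equality by driving the system with a time-dependent potential, which the Demon of Fig. 1 may not do.

This note finds the exact minimum when no such driving is available. The results are stated here and proved in Notes 13–19.

Divide the neutron energies into finitely many channels $i$. A *cell* $a$ is a uniformly occupied region of phase space in one channel, such as a time slot in a guide. If it has volume $g_a$, energy $E_a$ and mean neutron number $n_a$, define its *weight* and *level* by

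$$\pi_a=g_a e^{-E_a/k_BT},\qquad z_a=n_a/\pi_a ,$$

where $T$ is the sample temperature. A connected graph specifies which changes of channel are possible in one collision, and $\ell_{ij}$ is the distance on this graph. A *procedure* is a finite, preset sequence of two kinds of step.

*Sorting* splits a cell, merges cells of the same channel, brings in empty cells, or discards cells. Weights and neutron numbers add on merging.

*Exposure* lets finitely many cells evolve for a chosen time under

$$\pi_a\dot z_a=\sum_bK_{ab}(z_b-z_a),\qquad K_{ab}=K_{ba}\ge0 .\tag{2}$$

The symmetry of $K$ is detailed balance [10]. For the present, the Demon may choose any $K$ that couples only equal or adjacent channels. The mean number of inelastic collisions is

$$N=\int dt\sum_{\{a,b\}}K_{ab}(z_a+z_b),$$

where the sum is over unordered pairs of cells in different channels.

The key step is to picture a cell as a column of width $\pi_a$ and height $z_a$, with its neutrons spread evenly over that area. A beam then has the *profile*

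$$\mu_i(s)=\sum_{a\text{ in channel }i}\pi_a\,\mathbf 1[s\le z_a],\qquad s>0,$$

which we regard as the density of a measure $\mu$ on points $(i,s)$. The profile fixes the occupied cells, up to splitting and merging at equal level. Let $\nu$ be the profile of the desired reservoirs. Define $N^*(\mu,\nu)$ as the infimum of $\liminf N$ over sequences of procedures that start from $\mu$ and whose output profiles converge to $\nu$ in $L^1$.

A *plan* $\gamma$ is a nonnegative measure on pairs consisting of a source $(i,z)$ and a destination $(j,w)$. Its source marginal must be at most $\mu$, and its destination marginal must equal $\nu$. Put

$$H(\ell,x)=\begin{cases}\ell\coth(x/2\ell),&\ell>0,\ x>0,\\ 0,&\ell=0,\ x\ge0,\\ \infty,&\text{otherwise.}\end{cases}$$

An infimum over an empty set is taken to be infinite.

**Theorem 1.** *For every beam and every set of reservoirs,*

$$N^*(\mu,\nu)=\min_\gamma\int H\!\left(\ell_{ij},\,\ln\frac zw\right)d\gamma .\tag{3}$$

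*The value is unchanged if the Demon may borrow any stock of neutrons, provided that it returns the stock with the same profile.*

The proof is in Notes 13–15. In many cases the minimization can be done explicitly. Call $(\mu-\nu)_+$ the *surplus* and $(\nu-\mu)_+$ the *deficit*, and let $Q_0$ be the total deficit. Let $z_+(Q)$ be the level above which an amount $Q$ of surplus lies, with $z_+=0$ once the surplus is exhausted. Define $z_-(Q)$ in the same way for the deficit.

**Corollary** (Note 16). *Suppose that all changes of channel are allowed, and that no channel has surplus at a higher level than some of its own deficit. The second condition holds, for example, when the reservoirs occupy channels that the beam does not. Then*

$$N^*=\int_0^{Q_0}\frac{z_+(Q)+z_-(Q)}{z_+(Q)-z_-(Q)}\,dQ ,\tag{4}$$

*where the integrand is infinite if $z_+\le z_-$.*

Equation (4) has an engineering ancestor. The curves $z_\pm$ play the part of the composite curves used to estimate the least area of a network of counterflow heat exchangers [12].

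Both earlier restrictions follow from Eq. (3) (Note 17). A plan of finite cost never moves neutrons to a higher level, which gives thermomajorization. Applying Jensen's inequality to the integral gives Eq. (1). Theorem 1 says that a Demon which does no work must pay the speed limit separately for each layer of the profile, and that this payment is sufficient.

An experimenter with one piece of Perspex cannot choose $K$ freely. We model a *prescribed sample* by a single kind of exposure, which acts on one cell from each channel with fixed weights $p_i$ and fixed conductances $K_{ij}$. Only the duration and a common scale factor may be chosen. The graph consists of the pairs with $K_{ij}>0$ and is assumed connected. Let $N_K^*$ be the least cost with this sample.

**Theorem 2** (Note 18). *There is a finite constant $\Lambda$, given by Eq. (9) and depending only on the sample, such that for all beams and reservoirs*

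$$N^*\le N_K^*\le\Lambda N^* .\tag{5}$$

Thus one sample can make every set of reservoirs that has finite cost, and its cost diverges at the same rate as Eq. (3), up to a constant factor.

We now return to hot and cold reservoirs. As in [2], the beam and reservoirs are labelled by kinetic temperatures $E/k_B$. Let the beam be one cell at $T_0$, normalized to weight 1 and level 1, so that $N^*$ counts collisions per incident neutron. Let the reservoirs be cells in two other channels, at $T_h$ and $T_c$, with $V_h$ and $V_c$ times the phase-space volume of the beam. Allow all changes of channel. The reservoir weights are

$$\pi_h=V_he^{-(T_h-T_0)/T},\qquad \pi_c=V_ce^{-(T_c-T_0)/T}.$$

Fractions $y_h$ and $y_c$ of the beam can be delivered at finite cost if and only if (Note 19)

$$y_h<\pi_h,\qquad y_c<\pi_c,\qquad y_h+y_c\le1 .\tag{6}$$

Write $r_h=y_h/\pi_h$ and $r_c=y_c/\pi_c$, and suppose that $r_h\ge r_c$; otherwise exchange the labels. The cost is

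$$N^*=\Big[\Phi(1-y_h-y_c,\ \pi_h+\pi_c,\ w)\Big]_{w=0}^{r_c}+\Big[\Phi(1-y_h,\ \pi_h,\ w)\Big]_{w=r_c}^{r_h},\tag{7}$$

where

$$\Phi(u,A,w)=\frac{A(A+1)}{A-1}\,w-\frac{2Au}{(A-1)^2}\ln\big[u+(A-1)w\big].$$

The logarithmic term is omitted when $u=0$, and $\Phi=w+w^2/u$ when $A=1$.

Take the temperatures of [2]: $T_0=82.2$ K, $T=293$ K, $T_h=329$ K and $T_c=130$ K. That paper gives no phase-space volumes, so we choose $V_h=V_c=1$, which makes each reservoir as compact as the incident pulse. Then $\pi_h\approx0.4307$ and $\pi_c\approx0.8495$.

| Fraction of the beam in each reservoir | Speed limit, Eq. (1) | Exact minimum, Eq. (7) |
|---|---|---|
| 0.20 | 0.55 | 0.63 |
| 0.30 | 1.04 | 1.35 |
| 0.40 | 2.07 | 3.56 |
| 0.42 | 2.45 | 5.21 |
| $\to\pi_h$ | 2.71 | $\to\infty$ |

**Table 1.** *Collisions per incident neutron needed to fill the 329 K and 130 K reservoirs equally. Unused neutrons remain in the incident cell. Thermomajorization permits every row, but the true cost diverges logarithmically while the speed limit stays finite.*

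The Demon can also use the whole beam. Some division of all the neutrons between the two reservoirs costs at most $N$ collisions per neutron, for $N>1$, exactly when

$$V_he^{-(T_h-T_0)/T}+V_ce^{-(T_c-T_0)/T}\ \ge\ \frac{N+1}{N-1}.\tag{8}$$

In our example the cheapest complete division puts 33.6% of the beam at 329 K and 66.4% at 130 K, and it costs 8.14 collisions per neutron. The second law is respected: the sample supplies the heat, and the incident beam supplies the free energy.

These are theoretical limits. Approaching them requires ideal sorting and an increasing number of cells, and $\Lambda$ may be large for a real material. The model excludes feedback on individually detected neutrons and coherent exchange of energy with an auxiliary system. Within the model, no arrangement of choppers, guides, stores and samples at temperature $T$ can improve on Eq. (3).

## References and Notes:

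**1.** J. C. Maxwell, *Theory of Heat* (Longmans, London, 1871).

**2.** H. J. M. Hanley, D. J. Searles, A Live Maxwell's Demon. arXiv:1905.09091 (2019).

**3.** E. Ruch, R. Schranner, T. H. Seligman, The mixing distance. *J. Chem. Phys.* **69**, 386 (1978); M. Horodecki, J. Oppenheim, Fundamental limitations for quantum and nanoscale thermodynamics. *Nat. Commun.* **4**, 2059 (2013).

**4.** M. Lostaglio, K. Korzekwa, Continuous thermomajorization and a complete set of laws for Markovian thermal processes. arXiv:2111.12130 (2021).

**5.** J. Czartowski, A. de Oliveira Junior, K. Korzekwa, Thermal recall: Memory-assisted Markovian thermal processes. *PRX Quantum* **4**, 040304 (2023). These authors divide levels into many parts, thermalize the parts in pairs, and picture them as connected vessels. Our construction builds on that idea. They study convergence with the size of the memory, whereas we minimize the number of collisions.

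**6.** J. Son, N. H. Y. Ng, A hierarchy of thermal processes collapses under catalysis. arXiv:2303.13020 (2023).

**7.** N. Shiraishi, K. Funo, K. Saito, Speed limit for classical stochastic processes. *Phys. Rev. Lett.* **121**, 070601 (2018).

**8.** A. Dechant, Minimum entropy production, detailed balance and Wasserstein distance for continuous-time Markov processes. arXiv:2110.01141 (2021), Eqs. (41), (56) and (57).

**9.** T. Van Vu, K. Saito, Thermodynamic unification of optimal transport. *Phys. Rev. X* **13**, 011013 (2023); R. Nagayama, K. Yoshimura, S. Ito, Infinite variety of thermodynamic speed limits with general activities. arXiv:2412.20690 (2024). For a related bound on the gain of a single state, see D. Gretsky, Returns are free. arXiv:2612.41518 (2026).

**10.** In the Born approximation, the symmetry in Eq. (2) expresses the equilibrium relation $S(-\mathbf Q,-\omega)=e^{-\hbar\omega/k_BT}S(\mathbf Q,\omega)$. See G. L. Squires, *Introduction to the Theory of Thermal Neutron Scattering* (Cambridge University Press, 1978).

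**11.** F. Santambrogio, *Optimal Transport for Applied Mathematicians* (Birkhäuser, 2015), Chaps. 1, 2 and 5. We use three standard facts.

- (i) On a compact metric space, nonnegative measures of bounded mass have weakly convergent subsequences. The integral of a nonnegative lower semicontinuous function is weakly lower semicontinuous.
- (ii) Two couplings with a common marginal can be glued into a joint measure on triples.
- (iii) On the line, the monotone coupling is optimal for a cost that is a finite, nonnegative, convex function of the displacement.

**12.** B. Linnhoff, S. Ahmad, Cost optimum heat exchanger networks, 1. *Comput. Chem. Eng.* **14**, 729 (1990). The matching of composite curves and the use of counterflow come from this field.

**13.** *Properties of the transport cost.* Write $W(\mu,\nu)$ for the infimum over plans in Eq. (3). In this note the measures may have any bounded densities of bounded support.

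Let $h(x)=\coth(x/2)$ for $x>0$, and $h(x)=\infty$ otherwise. This function is convex and nonincreasing, and $H$ is the lower semicontinuous closure of its perspective $\ell\,h(x/\ell)$. Hence $H$ is jointly convex and homogeneous of degree one, and therefore subadditive. It is also nondecreasing in $\ell$ and nonincreasing in $x$.

*(a) Triangle inequality.* For three points $(i,z)$, $(j,v)$ and $(k,w)$,

$$H\big(\ell_{ik},\ln\tfrac zw\big)\le H\big(\ell_{ij}+\ell_{jk},\ln\tfrac zv+\ln\tfrac vw\big)\le H\big(\ell_{ij},\ln\tfrac zv\big)+H\big(\ell_{jk},\ln\tfrac vw\big).$$

Take plans from $\mu$ to $\nu$ and from $\nu$ to $\rho$. The second has a source marginal $\nu'\le\nu$. Multiply the first plan by $d\nu'/d\nu\le1$, evaluated at its destination, and glue the two plans. This gives

$$W(\mu,\rho)\le W(\mu,\nu)+W(\nu,\rho).$$

*(b) Lower semicontinuity.* Extend the cost to level zero by the value $\ell_{ij}$ if $w=0$, and by $\infty$ if $z=0<w$. It is then lower semicontinuous for levels in any compact interval $[0,Z]$. The marginal constraints survive weak limits. By fact (i) of Note 11, the minimum is attained, and $W$ is lower semicontinuous under $L^1$ convergence with uniformly bounded levels.

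*(c) Cancellation.* Leaving a stock $\kappa$ in place costs nothing, so $W(\mu+\kappa,\nu+\kappa)\le W(\mu,\nu)$. For the converse, use the same stock $n$ times, as is customary in the theory of catalysts. By (a),

$$W(n\mu+\kappa,\ n\nu+\kappa)\le n\,W(\mu+\kappa,\nu+\kappa).$$

Divide by $n$, use homogeneity, and let $n\to\infty$. By (b),

$$W(\mu+\kappa,\nu+\kappa)=W(\mu,\nu).$$

**14.** *Proof that $N^*\ge W$.* We first show that each step satisfies $W(\text{before},\text{after})\le N$.

Splitting a cell or adding an empty one leaves the profile unchanged. Discarding has $W=0$. Merging two cells moves the part of the taller column above their mean level to lower levels in the same channel, so it also has $W=0$.

Next expose just two cells, with levels $z(t)>w(t)$. In time $dt$ an amount

$$dq=K(z-w)\,dt$$

leaves the top of the first column and joins the top of the second. These moves, with everything else left in place, form a plan. Its cost is zero if the cells are in the same channel. For adjacent channels its cost is

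$$\int h\big(\ln\tfrac zw\big)\,dq=\int\frac{z+w}{z-w}\,K(z-w)\,dt=N .$$

The generator of a general exposure is a finite sum of two-cell generators. Replace an exposure of duration $\tau$ by $n$ cycles, in each of which every pair is exposed for a time $\tau/n$. By the Lie product formula, the levels converge uniformly in time to the solution of Eq. (2). The collision counts therefore converge to $N$. Properties (a) and (b) give the inequality for the general exposure.

By (a), the inequality holds for a whole procedure. By (c), it still holds when a stock is borrowed and returned. In particular, no output level exceeds the highest input level, so (b) applies to any convergent sequence of outputs. Thus $N^*\ge W$, with or without borrowing. ∎

**15.** *Proof that $N^*\le W$.* Assume $W<\infty$, and let $\gamma$ be an optimal plan. Let $Z$ be the highest input level. Note that a cell can be *dimmed* to any lower level at no cost: merge it with an empty cell and discard the extra volume.

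*Layers.* Fix $\delta>0$ and call $((k-1)\delta,k\delta]$ layer $k$. Let $m_{ik}$ be the mass of $\mu$ in channel $i$ and layer $k$, and define $m'_{jk'}$ likewise for $\nu$. Both are nonincreasing in the layer index. Define two collections of cells.

- $\mu^\delta$ has weight $(m_{ik}-m_{i,k+1})/\delta$ at level $(k-1)\delta$ in channel $i$, for each $k\ge2$.
- $\nu^\delta$ has weight $(m'_{jk'}-m'_{j,k'+1})/\delta$ at level $(k'-3)\delta$ in channel $j$, for each $k'\ge4$.

On layer $k-1$ the profile of $\mu^\delta$ equals $m_{ik}/\delta$, which is at most $\mu_i$ there. So $\mu^\delta$ can be made from $\mu$ by arranging the cells of each channel in order of level, then splitting, dimming and discarding. The profile of $\nu^\delta$ is that of $\nu$, averaged over layers and shifted down by $3\delta$. It tends to $\nu$ in $L^1$ as $\delta\to0$.

*One transfer.* Suppose that $\gamma$ sends a mass $q>0$ from layer $k$ of channel $i$ to layer $k'\ge4$ of channel $j$. Finite cost requires $k'\le k$. Take a donor cell in $i$ and an acceptor cell in $j$, each of weight $q/\delta$. We move the amount $q$ between them, so that their levels change as follows:

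$$\text{donor: }(k-1)\delta\to(k-2)\delta,\qquad \text{acceptor: }(k'-4)\delta\to(k'-3)\delta .$$

The logarithm of the ratio of their levels never falls below

$$X=\ln\frac{k-2}{k'-3}>\ln\frac{k}{k'-1}>0 .$$

The first inequality holds because $(k-2)(k'-1)-k(k'-3)=2(k-k'+1)>0$. Hence $X>\ln(z/w)$ throughout the part of $\gamma$ in question.

If $\ell_{ij}\le1$, a single two-cell exposure of finite duration makes the transfer, at a cost of at most $qH(\ell_{ij},X)$.

If $\ell_{ij}\ge2$, put one relay cell in each intermediate channel of a shortest path. Choose the relay levels in geometric progression between $(k-2)\delta$ and $(k'-3)\delta$. Pass $q$ along the path by successive two-cell exposures. Each relay ends at its initial level. As the relay weights grow, the relay levels vary arbitrarily little, so the cost is at most

$$q\,\ell_{ij}\,h(X/\ell_{ij})+o(1)=qH(\ell_{ij},X)+o(1).$$

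There are finitely many transfers, and $H$ is nonincreasing in its second argument. For any $\varepsilon>0$ we can therefore choose finite relays so that all the transfers together cost at most $W+\varepsilon$.

*One round.* Let the stock $\kappa$ consist of

- donors of weight $m_{i,k+1}/\delta$ at level $(k-1)\delta$, for $k\ge2$;
- acceptors of weight $m'_{j,k'+1}/\delta$ at level $(k'-3)\delta$, for $k'\ge4$;
- the relays.

Together, $\mu^\delta$ and $\kappa$ provide donor weight $m_{ik}/\delta$ at level $(k-1)\delta$. With empty cells, $\kappa$ provides acceptor weight $m'_{jk'}/\delta$ at level $(k'-4)\delta$. By the marginal constraints on $\gamma$, these cells suffice for all the transfers, and every acceptor is used.

Make the transfers, and dim the unused donors by $\delta$. Every donor has now moved down one step, and every acceptor has moved up one step. The donor weight at level $(k-1)\delta$ is $m_{i,k+1}/\delta$, and the acceptor weight at level $(k'-3)\delta$ is $m'_{jk'}/\delta$. The round has thus performed

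$$\mu^\delta+\kappa\ \longrightarrow\ \nu^\delta+\kappa$$

at a cost of at most $W+\varepsilon$.

*Making the stock.* Every level in $\kappa$ is strictly below $Z$. A cell can be filled to a given level by exposure to a sufficiently large cell at any higher level, in the same or an adjacent channel. By induction along paths in the graph, $\kappa$ can be made from a finite multiple of the highest input cell, with a finite mean number of collisions.

Consequently $\kappa/M$ can be made from a fraction $\eta=O(1/M)$ of the beam, at cost $O(1/M)$. Process the rest of the beam in $M$ rounds, each scaled by $(1-\eta)/M$ and each reusing this stock. The output is $(1-\eta)\nu^\delta$, and the cost is at most $W+\varepsilon+O(1/M)$. Nothing has been borrowed. Let $M\to\infty$, and then let $\varepsilon,\delta\to0$. This completes the proof of Theorem 1. ∎

**16.** *Proof of the Corollary.* By Note 13(c), we may cancel $\min(\mu,\nu)$ and transport the surplus to the deficit. Between different channels the cost is $h(\ln z-\ln w)$. Within one channel the hypothesis gives $z<w$, so the cost is infinite and is again given by $h$. The channel labels can therefore be ignored.

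If the total surplus is less than $Q_0$, both sides of Eq. (4) are infinite. Otherwise, fix the part of the surplus that a plan uses. Let $h_n$ equal $h$ for $x\ge1/n$, and continue it along its tangent for $x<1/n$. By fact (iii) of Note 11, applied to the logarithms of the levels, the monotone coupling is optimal for every $h_n$. Since $h_n\uparrow h$, monotone convergence shows that it is optimal for $h$.

The level above which an amount $Q$ of the used surplus lies is at most $z_+(Q)$, with equality if the highest part of the surplus is used. Since $h$ is nonincreasing, that choice is best. It gives Eq. (4). ∎

**17.** *Recovery of the earlier bounds.* Let $\mu$ and $\nu$ have equal total mass, and let $N^*$ be finite. The mass of a profile above level $s$ is $\sum_a\pi_a(z_a-s)_+$. An optimal plan has $w\le z$ almost everywhere, so this quantity cannot increase for any $s$. That is the thermomajorization condition.

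Since $\int_0^z\pi\ln s\,ds=\pi z\ln z-\pi z$, every plan satisfies

$$\int\ln\frac zw\,d\gamma=\sum_{\rm in}n_a\ln z_a-\sum_{\rm out}n_a\ln z_a=\Sigma .$$

Here the middle expression is the decrease of free energy divided by $k_BT$, which is the entropy production in units of $k_B$. Also $\int\ell_{ij}\,d\gamma\ge D$, by the definition of the Wasserstein distance between the channel populations. Convexity, homogeneity and monotonicity of $H$ now give

$$N^*\ge H\Big(\int\ell_{ij}\,d\gamma,\ \Sigma\Big)\ge H(D,\Sigma),$$

which is Eq. (1).

**18.** *Proof of Theorem 2.* The lower bound holds because prescribing the sample restricts the procedures.

For the upper bound, regard the $K_{ij}$ as electrical conductances and put $c_e=\sum_{f\ne e}K_{ef}$. Let $v^{ij}$ be the potential when a unit current enters at $i$ and leaves at $j$, with $v^{ij}_j=0$. The effective resistance is $R=v^{ij}_i=v^{ji}_j$. Define

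$$\Lambda_{ij}=\sum_e c_e\,v^{ij}_e,\qquad \Lambda=\max_{i\ne j}\Lambda_{ij}.\tag{9}$$

This $\Lambda_{ij}$ is the mean number of collisions needed to reach $j$ from $i$ (P. Tetali, *J. Theor. Probab.* **4**, 101 (1991)), although the proof does not use that interpretation.

We repeat Note 15, changing only the transfers and the preparation of the stock.

*Transfers.* A transfer within one channel is done by sorting alone: exchange equal portions of the two cells and merge. For $i\ne j$, let the donor and acceptor have current levels $z>w$. Split off portions of weights $\theta p_i$ and $\theta p_j$, with $\theta$ small and fixed. Expose them for a time $\tau$, together with auxiliary cells of weight $\theta p_e$ in all other channels. Then merge each portion back into its parent.

Let $P=e^{\tau L}$ be the propagator of the levels in Eq. (2). Its rows sum to one, and its entries are positive because the graph is connected. Denote the set of auxiliary channels by $B$. The block $P_{BB}$ has row sums below one, so we may choose the auxiliary levels to be

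$$\phi=(I-P_{BB})^{-1}(P_{Bi}\,z+P_{Bj}\,w).$$

These are convex combinations of $z$ and $w$, and the exposure returns them exactly to their initial values. The acceptor therefore gains exactly what the donor loses.

The block $L_{BB}$ is invertible, again by connectedness. Hence, as $\tau\to0$, $\phi$ tends to the harmonic interpolation $(z\,v^{ij}+w\,v^{ji})/R$. The amount transferred and the number of collisions are then

$$\frac{\theta\tau}{R}(z-w)\,[1+o(1)]\qquad\text{and}\qquad\frac{\theta\tau}{R}(z\Lambda_{ij}+w\Lambda_{ji})\,[1+o(1)].$$

The relative errors are uniform in $z$ and $w$. Indeed, both quantities are linear in $(z,w)$, the first vanishes when $z=w$, and $\Lambda_{ij},\Lambda_{ji}>0$.

Since $z-w\ge\delta$ throughout a transfer, finitely many such steps complete it, with the last step shortened as necessary. The cost is at most

$$\Lambda q\,h(X)+o(1)\le\Lambda q\,H(\ell_{ij},X)+o(1).$$

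Give each step its own auxiliary cells, and put these in the stock in place of the relays. Their levels are at most $(k-1)\delta<Z$.

*Stock.* Expose one cell from each channel repeatedly, for a fixed time. Before each exposure, replace the cell in the channel of the highest input cell by a fresh portion at level $Z$. Since $P$ has positive entries, all the levels tend geometrically to $Z$. Finitely many exposures, followed by splitting and dimming, thus make any finite stock with levels below $Z$. The rest of Note 15 applies unchanged and gives $N_K^*\le\Lambda W$. ∎

**19.** *The two reservoirs.* The surplus is a column of unit width and unit height, so $z_+(Q)=1-Q$. The deficit above level $w$ is

$$Q=\pi_h(r_h-w)_++\pi_c(r_c-w)_+ .$$

On each of the intervals $[0,r_c]$ and $[r_c,r_h]$ we have $z_+=u+Aw$ and $|dQ|=A\,dw$, with $u$ and $A$ as shown in Eq. (7). Differentiation gives

$$\frac{\partial\Phi}{\partial w}=A\,\frac{u+(A+1)w}{u+(A-1)w},$$

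so Eq. (4) reduces to Eq. (7).

For Eq. (6), note first that no plan exists if $y_h+y_c>1$. Otherwise the gap $z_+-w$ is concave and piecewise linear on $[0,r_h]$. Its end values are $1-y_h-y_c\ge0$ and $1-r_h$. If $r_h<1$, the gap is at least $w(1-r_h)/r_h$, so the integrand is bounded. If $r_h\ge1$, the gap is nonpositive near the upper end or vanishes there linearly, and the integral is infinite. Since $r_h$ is the larger level, this proves Eq. (6).

For a complete division, the deficit below level $w$ equals $z_+$, and it is at most $(\pi_h+\pi_c)w$. Finite cost thus requires $\pi_h+\pi_c>1$, and Eq. (4) gives

$$N^*\ge\frac{\pi_h+\pi_c+1}{\pi_h+\pi_c-1},$$

with equality when $r_h=r_c$. Rearranging gives Eq. (8).

In Table 1, $y_h=y_c=y$. Keeping the unused neutrons in the incident cell does not change $N^*$, because the optimal plan takes only the top of that column. The speed limit is evaluated with

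$$D=2y,\qquad \Sigma=-(1-2y)\ln(1-2y)-y\ln r_h-y\ln r_c .$$
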